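# Efficient Computation of End-Vertices and Constrained Orderings for Lexicographic Searches on Chordal Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether a chordal graph has a lexicographic breadth-first search (LBFS) order that obeys a given set of precedence statements. Regarding a search order as a lexicographic preference model, we show that these statements become strongly compositional, in the sense of Wilson and George, once the initial clique of the search is fixed. This leads to a polynomial algorithm. In particular, the LBFS end-vertex problem on chordal graphs, left open by Corneil, Köhler and Lanlignel in 2010, is solvable in polynomial time. So are the partial search order problem and the recognition of search trees, for both LBFS and lexicographic depth-first search. We also give a polynomial algorithm for the end-vertex problem of ordinary breadth-first search on chordal graphs.

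## 1 Introduction

Lexicographic breadth-first search is a basic tool in the recognition of chordal and interval graphs [14, 10], in diameter estimation [7] and in causal inference [16]. Its usefulness often rests on properties of the vertex visited last. Since the search may break ties freely, a graph can have exponentially many LBFS orders. The *end-vertex problem* asks whether one of them finishes at a given vertex. The more general *partial search order problem* asks whether one of them extends a given partial order.

We solve both problems in polynomial time on chordal graphs, the class for which LBFS was invented. The algorithm accepts any set of statements of the form "clique $A$ is reached before clique $B$".

Our approach comes from preference reasoning. Wilson and George [17] compose lexicographic models by letting the second resolve the ties of the first. They call a statement *strongly compositional* if it holds in the composition whenever it holds in the second model and in some extension of the first. Sets of such statements can be solved greedily. Precedence statements about LBFS orders lack this property in general. We show that they acquire it when the search has to begin with a fixed clique, in any order. The clique can then be ordered greedily, and a single stored solution for each part of the remaining graph serves for all feasible orderings of that part's boundary.

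Earlier algorithms cover other graph classes or other searches. Corneil, Köhler and Lanlignel [8] characterised LBFS end-vertices of interval graphs, proved NP-completeness for weakly chordal graphs, and left the chordal case open. Charbit, Habib and Mamcarz [6] solved the problem on split graphs for LBFS and breadth-first search (BFS), and proved it NP-complete there for depth-first search. On chordal graphs it is polynomial for maximal neighbourhood search [3, 1], and for maximum cardinality search and lexicographic depth-first search (LDFS) [12]. To our knowledge, LBFS and BFS were the unresolved cases among these six searches, and we settle both. Scheffler [15] introduced the partial search order problem and solved it for LBFS on split graphs and on chordal bipartite graphs. Rong, Yang and Li [13] solved it for maximum cardinality search on chordal graphs. Search tree recognition is studied in [2].

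Several ingredients have precedents. The greedy step is a special case of the algorithm in [17]. It also appears for AND/OR precedence constraints [11], and Scheffler [15] applied it to LBFS through his one-before-all orderings. Dynamic programming over components cut off by minimal separators is standard [5]. Wienöbst, Bannach and Liśkiewicz [16], counting Markov equivalent DAGs, exploit subproblems that do not depend on how an initial clique is ordered. Our main new step is Proposition 1: each statement is decided either by the ordering of the initial clique alone, or by the subsequent tie-breaking alone.

Section 2 sets up searches and their composition. Section 3 establishes strong compositionality, and Section 4 gives the algorithm. Section 5 treats LDFS. End-vertices and search trees are the subject of Section 6, and Section 7 contains closing remarks.

## 2 Searches, Tie-Breaking and Composition

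In this section we fix notation and prove three lemmas about LBFS orders.

A graph is *chordal* if it has no induced cycle of length at least four. Unless stated otherwise, $G=(V,E)$ is a connected chordal graph with $n\ge 2$ vertices and $m$ edges. For $D\subseteq V$, let $N(D)$ be the set of vertices outside $D$ with a neighbour in $D$, and let $N[D]=D\cup N(D)$. We identify components with their vertex sets. Cliques need not be maximal.

For an ordering $\sigma$, write $\sigma|W$ for its restriction to $W$. A set *precedes* another if each of its vertices is earlier than each vertex of the other. For sets $X,Y$ of vertices listed in $\sigma$, define

$$X\succ_\sigma Y \iff X\ne Y \text{ and the first vertex of } X\triangle Y \text{ in } \sigma \text{ belongs to } X.$$

Thus $\sigma$ is a lexicographic model with one Boolean variable per vertex.

LBFS visits the vertices one at a time. The *label* of an unvisited vertex is its set of visited neighbours. Each step visits an unvisited vertex whose label is greatest under $\succ$, taken with respect to the sequence visited so far. For an ordering $\tau$ of $V$, let $\mathrm{Lex}_G(\tau)$ be the LBFS order obtained by always taking the eligible vertex that is first in $\tau$. We drop the subscript when the graph is clear.

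The following facts are immediate. The last two hold because a vertex adjacent to all visited vertices has the greatest possible label.

- **(S1)** $\sigma$ is an LBFS order if and only if $\mathrm{Lex}(\sigma)=\sigma$.
- **(S2)** If $\tau$ begins with an ordering of a clique, then $\mathrm{Lex}(\tau)$ begins with the same sequence.
- **(S3)** Every LBFS order begins with the vertices of a maximal clique.

Rose, Tarjan and Lueker [14] proved that every LBFS order of a chordal graph, connected or not, has the following property.

- **(P)** The earlier neighbours of each vertex form a clique.

**Definition 1.** Let $K$ be a clique. A *$K$-ordering* is an ordering of $V$ that lists $K$ first. A *$K$-search* is a $K$-ordering that is an LBFS order. Given a sequence $\pi$ of distinct vertices of $K$ and a $K$-search $\sigma$, their *composition* is $\pi\circ\sigma=\mathrm{Lex}(\tau)$, where $\tau$ consists of $\pi$ followed by the remaining vertices in the order of $\sigma$.

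By (S2), $\pi\circ\sigma$ is a $K$-search beginning with $\pi$.

As a running example, take the graph formed by the triangles $sab$, $abc$, $acp$, $bcq$ and the edges $ae$, $bf$. It has exactly two LBFS orders starting at $s$:

$$\sigma=(s,a,b,c,p,e,q,f),\qquad (s,b)\circ\sigma=(s,b,a,c,q,f,p,e).$$

**Lemma 1.** *Consider an ordering with property (P), and a set $C$ inducing a connected subgraph.*

1. *The latest vertex of an induced path is one of its ends.*
2. *Every vertex of $C$ other than the first has an earlier neighbour in $C$.*
3. *If $N(C)$ precedes $C$, then the first vertex of $C$ is adjacent to all of $N(C)$.*

*Proof.* (1) An interior latest vertex would have two non-adjacent earlier neighbours.

(2) Take a shortest path in $G[C]$ from the first vertex of $C$ to another vertex $z$. By (1), $z$ is the latest vertex of this path, so its neighbour on the path is earlier.

(3) For $y\in N(C)$, apply (2) to $C\cup\{y\}$. The first vertex of $C$ has an earlier neighbour in this set, which can only be $y$. ∎

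The next lemma gives three ways of restricting a search. Its first part is a special case of a theorem in [10].

**Lemma 2.** *Let $G$ be chordal, possibly disconnected, and let $\sigma=\mathrm{Lex}_G(\tau)$.*

1. *For every vertex $t$, $\sigma|N(t)$ is an LBFS order of $G[N(t)]$.*
2. *Suppose that $T$ precedes $F$ in $\sigma$, that every vertex of $T$ is adjacent to every vertex of $F$, and that all earlier neighbours of vertices of $F$ lie in $T\cup F$. Then $\sigma|F=\mathrm{Lex}_{G[F]}(\tau|F)$.*
3. *If $\tau$ is a $K$-ordering and $D$ is a component of $G-K$, then $\sigma|N[D]=\mathrm{Lex}_{G[N[D]]}(\tau|N[D])$.*

*Proof.* (1) Let $b,c\in N(t)$ with $b$ earlier than $c$, and consider the step that visits $b$. We show that the label of $b$ is at least that of $c$ after both are intersected with $N(t)$.

If $b$ is earlier than $t$, then (P), applied to $t$, makes $b$ adjacent to every visited vertex of $N(t)$. Now let $t$ be earlier than $b$. Equal labels remain equal. If the labels differ, the first vertex $d$ on which they differ is adjacent to $b$ and not to $c$, so $d\neq t$. Both $d$ and $t$ are earlier neighbours of $b$. Hence $d\in N(t)$, and $d$ still decides the comparison.

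(2) Whenever $\sigma$ visits a vertex $x\in F$, the label of each unvisited vertex of $F$ consists of $T$ and its visited neighbours in $F$. These labels therefore compare exactly as in $G[F]$. So $x$ has greatest label in $G[F]$, and is first in $\tau$ among the vertices of $F$ tied with it. The claim follows by induction on the steps.

(3) Both sides begin with $\tau|N(D)$, by (S2). Vertices of $D$ have the same neighbours in both graphs, so the argument for (2) applies to the remaining steps. ∎

Given a non-empty clique $R$, define the *layer* $L_i$ to be the set of vertices at distance $i$ from $R$, where $0\le i\le\infty$. For $x\in L_i$ with $0<i<\infty$, put $U(x)=N(x)\cap L_{i-1}$. For $A\subseteq L_i$, put $U(A)=\bigcup_{x\in A}U(x)$.

**Lemma 3.** *Let $\sigma$ be an $R$-search of a chordal graph, possibly disconnected, and let $0<i<\infty$.*

1. *The layers are visited in increasing order.*
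2. *If $A\subseteq L_i$ is a non-empty clique with first vertex $a$, then $U(A)=U(a)$, and this is a non-empty clique.*
3. *If $x,y\in L_i$ and $U(x)\ne U(y)$, then $x$ is earlier than $y$ if and only if $U(x)\succ_\sigma U(y)$.*

*Proof.* (1) Suppose $\sigma$ begins with $L_0,\dots,L_j$. Every vertex of $L_{j+1}$ has a neighbour in this prefix, and no vertex of a higher layer does. Thus $L_{j+1}$ is visited next.

(2) For $x\in A\setminus\{a\}$, the set $U(x)\cup\{a\}$ consists of earlier neighbours of $x$. By (P), $U(x)\subseteq U(a)$. Also $U(a)$ is a clique, by (P).

(3) When the earlier of $x,y$ is visited, their labels meet the prefix $L_0\cup\dots\cup L_{i-1}$ in $U(x)$ and $U(y)$. Since these sets differ, they decide the comparison. ∎

## 3 Precedence Statements and Strong Compositionality

We now define the language of statements, and examine how the truth of a statement depends on the ordering of the initial clique.

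### 3.1 The Language

A *statement* has the form $A\rhd B$, where $A$ and $B$ are disjoint non-empty cliques. An ordering $\sigma$ *satisfies* it, written $\sigma\models A\rhd B$, if the first vertex of $A\cup B$ lies in $A$. Equivalently, $A\succ_\sigma B$. We abbreviate $\{u\}\rhd\{v\}$ to $u\rhd v$.

A set $\Gamma$ of statements is *consistent* if some LBFS order satisfies all of them. We write $\Gamma[D]$ for the set of statements $A\rhd B$ in $\Gamma$ with $A\cup B\subseteq D$.

In the example, $\Gamma=\{p\rhd f,\ q\rhd e\}$ is satisfied by the LBFS order $(c,a,b,p,q,s,e,f)$. Each of the two statements is also satisfied by a search starting at $s$, but no such search satisfies both. So it is not safe, in general, to extend a prefix merely because every statement remains individually satisfiable.

### 3.2 Bound and Free Statements

**Definition 2.** Let $K$ be a non-empty clique and let $\varphi$ be $A\rhd B$.

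We call $\varphi$ *bound*, with *pair* $(X,Y)$, if $X,Y\subseteq K$ and, for every $K$-search $\sigma$, we have $\sigma\models\varphi\iff X\succ_\sigma Y$.

We call $\varphi$ *free* if $A\subseteq D$ and $B\subseteq D'$ for components $D,D'$ of $G-K$, and the following hold as $\tau$ ranges over $K$-orderings.

- **(F1)** Whether $\mathrm{Lex}(\tau)\models\varphi$ depends only on $\tau|(V\setminus K)$.
- **(F2)** If $D\ne D'$ and $D$ precedes $D'$ in $\tau$, then $\mathrm{Lex}(\tau)\models\varphi$.
- **(F3)** If $D\ne D'$, every $K$-search satisfying $\varphi$ enters $D$ before it enters $D'$.

A statement true in every $K$-search is bound with pair $(K,\emptyset)$. One that is false in every $K$-search is bound with pair $(\emptyset,K)$. We call both kinds *constant*.

**Proposition 1.** *For every non-empty clique $K$, each statement is bound or free. A valid classification, with a pair in the bound case, can be computed in time $O(n^2m)$.*

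*Proof.* Add a vertex $o$ whose neighbourhood is $K$, giving a connected chordal graph $G^+$. For every $K$-ordering $\tau$ we have $\mathrm{Lex}_{G^+}(o,\tau)=(o,\mathrm{Lex}_G(\tau))$. We therefore regard $K$-searches as LBFS orders of $G^+$ starting at $o$.

Let $\varphi$ be $A_0\rhd B_0$. The procedure maintains a state $(T,R,A,B)$, initially $(\emptyset,\{o\},A_0,B_0)$. Here $T\subseteq V$ is a clique, and $W$ denotes the set of vertices of $G^+$ adjacent to all of $T$. Three invariants hold for every $K$-search $\sigma$.

- **(I1)** $R\subseteq W$ is a non-empty clique, and $\sigma|W$ is an $R$-search of $G^+[W]$.
- **(I2)** $A,B\subseteq W\setminus\{o\}$ are disjoint non-empty cliques, and $\sigma\models\varphi\iff A\succ_\sigma B$.
- **(I3)** If $T=\emptyset$, then $R=\{o\}$. Otherwise $A\cup B$ avoids $K$ and has distance at least two from $R$ in $G^+[W]$.

Each round computes the layers of $G^+[W]$ from $R$, and $U$ refers to these layers. Let $i$ and $j$ be the least indices of layers meeting $A$ and $B$ respectively. Both are positive. There are four rules.

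*Rule 1: $i\ne j$.* By Lemma 3(1), $\varphi$ is constant, and is true exactly when $i<j$. Stop.

*Rule 2: $i=j=1$.* By (I3), $T=\emptyset$, so $L_1=K$. Then $\varphi$ is bound with pair $(A\cap K,B\cap K)$. Stop.

*Rule 3: $2\le i=j<\infty$.* Here $A\cup B$ avoids $K$, either by (I3) or because $L_1=K$. Put

$$A'=A\cap L_i,\quad B'=B\cap L_i,\quad X=U(A'),\quad Y=U(B').$$

Neither $X$ nor $Y$ contains $o$. In any $K$-search $\sigma$, the first vertices $a$ of $A$ and $b$ of $B$ lie in $A'$ and $B'$. By Lemma 3(2), $X=U(a)$ and $Y=U(b)$ are non-empty cliques. The vertices $a,b$ may vary with $\sigma$, but the sets $X,Y$ do not.

- **(a)** Suppose $X\ne Y$. By Lemma 3(3), $\sigma\models\varphi\iff X\succ_\sigma Y$. If one set contains the other, $\varphi$ is constant and we stop. Otherwise continue with $(\emptyset,\{o\},X\setminus Y,Y\setminus X)$, which satisfies the invariants.

- **(b)** Suppose $X=Y$. Choose $t\in X$ and continue with
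$$\bigl(T\cup\{t\},\ U(t),\ A'\cap N(t),\ B'\cap N(t)\bigr).$$
By Lemma 2(1), $\sigma$ restricts to an LBFS order on $W\cap N(t)$. Since $t\in L_{i-1}$, this restriction begins with the non-empty clique $U(t)\subseteq L_{i-2}$, giving (I1). The new sets $A,B$ still contain $a,b$, giving (I2). They avoid $K$ and lie in $L_i$, giving (I3).

*Rule 4: $i=j=\infty$.* Declare $\varphi$ free and stop.

For the running time, fix any one $K$-search. Rule 3(b) enlarges $T$ and preserves the first vertex of $A$. Rule 3(a) replaces that vertex by an earlier one. There are thus $O(n^2)$ rounds, each taking time $O(m)$.

It remains to justify Rule 4. Since $G^+$ is connected, $T\ne\emptyset$. Let $Z$ and $Z'$ be the components of $G^+[W]$ containing $A$ and $B$, and put $F=Z\cup Z'$. Neither component meets $R$. Consider any $K$-ordering $\tau$ and the corresponding search $\sigma$.

We first show that $T$ precedes $F$. Any $r\in R$ precedes $F$, by (I1). If some $z\in F$ were earlier than some $t\in T$, then $r$ and $z$ would both be earlier neighbours of $t$. They would be adjacent by (P), although they lie in different components of $G^+[W]$.

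Next, let $y\notin T$ be an earlier neighbour of some $z\in F$. By (P), $y$ is adjacent to all of $T$. So $y\in W$, and $y$ lies in the same component of $G^+[W]$ as $z$. The hypotheses of Lemma 2(2) are therefore satisfied.

The first vertex $o$ is not in $T$, and it is not in $F$ because $T$ precedes $F$. As $o$ is an earlier neighbour of every vertex of $K$, it follows that $F\cap K=\emptyset$. Lemma 2(2) now gives

$$\sigma|F=\mathrm{Lex}_{G[F]}(\tau|F),\qquad F\subseteq V\setminus K. \tag{1}$$

Together with (I2), this proves (F1).

The cliques $A_0,B_0$ avoid $K$, since otherwise the first round would have stopped. Let $D,D'$ be the components of $G-K$ containing them. We have $A\subseteq D$ in every round that uses Rule 3 or 4. Indeed, in such a round $A$ avoids $K$, and Rule 3 replaces $A$ by a subset of $N[A]\subseteq D\cup K$. Likewise $B\subseteq D'$. Since $Z,Z'$ are connected and avoid $K$, we obtain $Z\subseteq D$ and $Z'\subseteq D'$.

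Suppose now that $D\ne D'$. Then $Z$ and $Z'$ are the two components of $G[F]$, and LBFS completes one before starting the other. By (1) and (I2), $\sigma\models\varphi$ exactly when the common first vertex of $\sigma|F$ and $\tau|F$ lies in $Z$. This proves (F2).

Each vertex of $T$ has neighbours in both $D$ and $D'$, so $T\subseteq K$. The first vertex of $Z$ has all its earlier neighbours in $T$, and hence none in $D$. By Lemma 1(2), it is the first vertex of $D$. The same holds for $Z'$ and $D'$, which proves (F3). ∎

### 3.3 Ordering the Initial Clique

Fix a non-empty clique $K$, and let $\pi$ be a sequence of distinct vertices of $K$. Adapting the notation of [17], write $\pi\models^*\varphi$ if some $K$-search beginning with $\pi$ satisfies $\varphi$. Proposition 1 is an effective form of the following property.

**Theorem 1 (Strong compositionality).** *If $\pi\models^*\varphi$, and $\sigma$ is a $K$-search satisfying $\varphi$, then $\pi\circ\sigma\models\varphi$.*

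*Proof.* If $\varphi$ is free, this follows from (S1) and (F1). Let $\varphi$ be bound with pair $(X,Y)$. If $\pi$ meets $X\triangle Y$, then its first vertex in that set lies in $X$, because $\pi\models^*\varphi$. Otherwise $\pi\circ\sigma$ orders $X\triangle Y$ as $\sigma$ does. In both cases $X\succ_{\pi\circ\sigma}Y$. ∎

The greedy method of [17] thus applies inside $K$. In terms of pairs it takes the following form.

**Lemma 4.** *Given a list of pairs $(X,Y)$ of subsets of $K$, one can in polynomial time find an ordering $\pi$ of $K$ with $X\succ_\pi Y$ for every pair, or establish that none exists.*

*Proof.* Reject if some pair has $X=Y$. Otherwise start with the empty sequence. Call a pair *open* if no vertex of $X\triangle Y$ has been placed. Repeatedly append any unplaced vertex that lies in $Y\setminus X$ for no open pair. If all of $K$ is placed, the result is a solution.

If a solution $\pi'$ exists, the process cannot get stuck. Let $x$ be the unplaced vertex that comes first in $\pi'$. For any open pair with $x\in X\triangle Y$, it is the first vertex of $X\triangle Y$ in $\pi'$, so $x\in X$. Hence $x$ can be appended. ∎

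In the example, $K=\{s,a,b\}$ gives the incompatible pairs $(\{a\},\{b\})$ and $(\{b\},\{a\})$. With $K=\{a,b,c\}$ the pairs are $(\{a,c\},\{b\})$ and $(\{b,c\},\{a\})$, and the greedy method succeeds by placing $c$ first.

## 4 Checking Consistency of a Set of Statements

In this section we combine the greedy step with solutions for the components left by removing the initial clique.

**Proposition 2.** *Let $K$ be a non-empty clique, let $S\subseteq K$, and classify the statements of $\Gamma$ using Proposition 1. There is a $K$-search that lists $S$ first and satisfies $\Gamma$ if and only if the following all hold.*

1. *Some ordering $\pi$ of $K$ lists $S$ first and has $X\succ_\pi Y$ for the pair of every bound statement.*
2. *The following digraph is acyclic. Its nodes are the components of $G-K$, with an arc $D\to D'$ whenever $D\ne D'$ and some free statement $A\rhd B$ has $A\subseteq D$ and $B\subseteq D'$.*
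3. *For each component $D$ of $G-K$, some $N(D)$-search $\sigma_D$ of $G[N[D]]$ satisfies $\Gamma[D]$.*

*When they hold, such a search can be built in polynomial time from any choice of the $\sigma_D$.*

*Proof.* Suppose $\sigma$ is such a search. Then $\sigma|K$ gives (1). By (F3), every arc agrees with the order in which $\sigma$ enters the components, giving (2). By (S1) and Lemma 2(3), the restrictions $\sigma|N[D]$ give (3).

Conversely, let $D_1,\dots,D_r$ be a topological order of the digraph, and put

$$\tau=(\pi,\ \sigma_{D_1}|D_1,\ \dots,\ \sigma_{D_r}|D_r).$$

The search $\mathrm{Lex}(\tau)$ begins with $\pi$, so it lists $S$ first and satisfies the bound statements. By (F2), it satisfies the free statements that involve two components.

Any remaining statement $\varphi$ is free and belongs to some $\Gamma[D]$. Obtain $\tau'$ from $\tau$ by reordering $K$ to agree with $\sigma_D$ on $N(D)$. Then $\tau'|N[D]=\sigma_D$. By Lemma 2(3) and (S1), $\mathrm{Lex}(\tau')|N[D]=\sigma_D$, so $\mathrm{Lex}(\tau')\models\varphi$. Since $\tau$ and $\tau'$ agree outside $K$, (F1) gives $\mathrm{Lex}(\tau)\models\varphi$. ∎

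The searches $\sigma_D$ may disagree with $\pi$, and with one another, on the vertices they share. This is why we need only one solution for $D$, rather than one for each ordering of $N(D)$.

**Theorem 2.** *Given a connected chordal graph and a set $\Gamma$ of $g\ge1$ statements, one can find an LBFS order satisfying $\Gamma$, or establish that none exists, in time $O(gn^4m)$.*

*Proof.* Call $C$ a *block* if $C=V$, or if $C$ is a component of $G-K_0$ for some maximal clique $K_0$. Then $N(C)$ is a clique, which is empty when $C=V$. The *task* for $C$ is to find an $N(C)$-search of $H=G[N[C]]$ satisfying $\Gamma[C]$. The task for $V$ is the original problem.

A *candidate* for $C$ is a maximal clique $K$ of $G$ with $N(C)\subsetneq K\subseteq N[C]$. We claim that every $N(C)$-search of $H$ begins with a candidate. By (S3), it begins with a maximal clique $K$ of $H$. By Lemma 1(3), $K$ contains $N(C)$ and the first vertex of $C$. All neighbours of that vertex lie in $H$, so $K$ is also maximal in $G$.

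If $K$ is a candidate, every component of $H-K$ is a component of $G-K$ properly contained in $C$. It is therefore a smaller block.

Process the blocks in increasing size, storing for each either one solution or the fact that there is none. For a block $C$, apply Proposition 2 to $H$, $\Gamma[C]$ and $S=N(C)$, with each candidate $K$ in turn. Condition (1) is tested by Lemma 4, after adding the pairs $(\{x\},\{y\})$ for $x\in S$ and $y\in K\setminus S$. Condition (2) is an acyclicity test, and condition (3) is read from the stored results. By the claim and Proposition 2, the task is solvable exactly when some candidate passes, and in that case we obtain a solution.

For the running time, recall that a connected chordal graph has at most $n$ maximal cliques, which can be listed in linear time, and fewer than $n$ minimal separators [4]. A minimal separator is a set $S$ such that at least two components of $G-S$ have neighbourhood $S$.

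Let $C$ be a component of $G-K_0$, and let $K$ be a candidate for it. Then $N(C)$ is not a maximal clique, so $K_0\setminus N(C)$ is non-empty. This set lies in a second component of $G-N(C)$ with neighbourhood $N(C)$. Thus $N(C)$ is a minimal separator. Moreover, $C$ is determined by $N(C)$ and $K$, being the component of $G-N(C)$ that meets $K$. There are therefore at most $n^2$ pairs $(C,K)$, including those with $C=V$.

For each pair, classification takes time $O(gn^2m)$. The greedy step and the construction of the search take time $O(gn^2+n^3)$. Listing the blocks and their candidates also fits within the stated bound. ∎

A partial order is a set of statements $u\rhd v$, so Theorem 2 solves the partial search order problem. It also decides inference: every LBFS order satisfying $\Gamma$ satisfies $A\rhd B$ exactly when $\Gamma\cup\{B\rhd A\}$ is inconsistent. A disconnected graph is handled by adding a universal vertex and requiring it to be first.

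The restriction of statements to cliques cannot simply be dropped.

**Proposition 3.** *If $A$ may be an arbitrary set of at most three vertices in statements $A\rhd\{v\}$, then consistency is NP-complete, even on split graphs.*

*Proof.* Membership in NP is clear. Take a 3-SAT formula with three distinct variables per clause, and let $K$ be a clique on all the literals. For each clause $c$, add a vertex $v_c$ adjacent to the negations of its three literals. For each literal $\ell$ of $c$, add a vertex $u_{c,\ell}$ adjacent to $\ell$ and to the negations of the other two. The added vertices form an independent set, so the graph is split.

Require every vertex of $K$ to precede every added vertex, and require $\{u_{c,\ell}:\ell\in c\}\rhd\{v_c\}$ for each $c$. Every ordering of $K$ extends to a $K$-search. In that search, $u_{c,\ell}$ is earlier than $v_c$ exactly when $\ell$ is earlier than $\neg\ell$. Reading the earlier literal of each variable as true, the statements are consistent exactly when the formula is satisfiable. ∎

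## 5 Lexicographic Depth-First Search

Here we show that the method also applies to LDFS [9]. This search is defined like LBFS, except that two labels are compared on the *last* visited vertex where they differ.

In this section, $\mathrm{Lex}$ and $K$-searches refer to LDFS. A statement is bound with pair $(X,Y)$ if it holds exactly when the last vertex of $X\triangle Y$ lies in $X$. Facts (S1)–(S3) and Lemma 2(3) hold with unchanged proofs. LDFS orders of chordal graphs have property (P) [9], so Lemma 1 also applies.

**Proposition 4.** *For LDFS and a non-empty clique $K$, every statement $u\rhd v$ is bound or free. A classification, with a pair in the bound case, can be computed in polynomial time.*

*Proof.* If $u,v\in K$, use the pair $(\{v\},\{u\})$. If exactly one is in $K$, the statement is constant. So assume $u,v\notin K$.

Let $\sigma=\mathrm{Lex}(\tau)$ for a $K$-ordering $\tau$. Three facts hold for any prefix $P\supseteq K$ of $\sigma$ and any component $C$ of $G-P$.

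- **(a)** The first vertex of $C$ in $\sigma$ is the first in $\tau$ among the vertices of $C$ adjacent to all of $N(C)$. This follows from Lemma 1(3), since those vertices are tied until $C$ is entered.
- **(b)** The vertices of $C$ are visited consecutively. Indeed, suppose $C$ is partly visited and the search has stayed in $C$ since entering it. Some unvisited vertex of $C$ has a visited neighbour in $C$, and no unvisited vertex outside $C$ does. So the next vertex is again in $C$.
- **(c)** The order of two components $C,C'$ is decided by comparing the labels $N(C)$ and $N(C')$. If these are equal, it is decided by the positions in $\tau$ of their first vertices. This follows from (a) and (b).

Now take $P$ to be the shortest prefix containing $K$ such that $u,v$ do not lie in a common component of $G-P$. From the end of $K$ until that point, the component containing both runs through sets $C_1\supset\dots\supset C_k$, where $k=0$ if $P=K$. Writing $x_h$ for the first vertex of $C_h$, the set $C_{h+1}$ is a component of $G[C_h]-x_h$. By (a), all the $C_h$ and $x_h$ depend only on $\tau|(V\setminus K)$.

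If $k>0$ and $x_k\in\{u,v\}$, this decides the statement. Otherwise $u\in C$ and $v\in C'$ for distinct components of $G-P$, again determined by $\tau|(V\setminus K)$. Put

$$M=N(C)\cup N(C'),\quad X=N(C)\setminus N(C'),\quad Y=N(C')\setminus N(C).$$

By (a) and induction on $h$, the set $N(C_h)\cup\{x_h\}$ is a clique contained in $K\cup\{x_1,\dots,x_h\}$. Hence $M$ is a clique contained in $K\cup\{x_1,\dots,x_k\}$.

Call $\sigma$ *exceptional* if we are in this second case and $X,Y$ are both non-empty subsets of $K$. In the second case without this condition, the comparison in (c) is decided by some $x_h$, by strict inclusion, or by tie-breaking outside $K$. Thus, if no $K$-search is exceptional, (F1) holds.

Suppose $\sigma$ is exceptional, and let $\sigma'$ be any $K$-search. Choose $b\in Y$. It belongs to $K$, is adjacent to all of $N(C)$, and has no neighbour in $C$. Suppose that some $z\in C$ is earlier in $\sigma'$ than some $y\in N(C)$. Then $b$, followed by a shortest path from $y$ to $z$ in $G[C\cup\{y\}]$, forms an induced path on which $y$ is later than both ends. This contradicts Lemma 1(1). So $N(C)$ precedes $C$ in $\sigma'$, and likewise $N(C')$ precedes $C'$.

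As $M\setminus K\subseteq N(C)\cap N(C')$, the set $K\cup M$ precedes $C\cup C'$ in $\sigma'$. Let $P'$ be the shortest prefix of $\sigma'$ containing $K\cup M$. Then $C,C'$ are components of $G-P'$. Either $P'=K$, or the last vertex of $P'$ has neighbours in both components. Hence $P'$ is the shortest prefix containing $K$ that separates $u$ from $v$, and $\sigma'$ is exceptional with the same $X,Y$. By (c), the statement is bound with pair $(X,Y)$.

One run of the search therefore shows whether all $K$-searches are exceptional or none is. Suppose none is. If $u,v$ lie in one component of $G-K$, the statement is free. Otherwise their components have nested neighbourhoods. If the inclusion is strict, the statement is constant. If the neighbourhoods are equal, (c) gives (F2) and (b) gives (F3), so it is free. ∎

**Theorem 3.** *The partial search order problem for LDFS is solvable in polynomial time on chordal graphs.*

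*Proof.* Follow the proofs of Proposition 2 and Theorem 2, using Proposition 4 for the classification. To test condition (1), apply Lemma 4 to construct the reverse of $\pi$. Listing $S$ first is then expressed by the pairs $(\{y\},\{x\})$ for $x\in S$ and $y\in K\setminus S$. ∎

## 6 Computing End-Vertices and Search Trees

We now derive the consequences for end-vertices and search trees, and then treat ordinary BFS by a separate argument.

### 6.1 Lexicographic Searches

The *first-in tree* of a search order joins each vertex other than the first to its earliest neighbour. The *last-in tree* joins it to the latest of its earlier neighbours. Reductions from search tree problems to partial search orders appear in [15]; we include the short arguments needed here.

**Corollary 1.** *For LBFS and LDFS on connected chordal graphs, one can decide in polynomial time whether a given vertex is an end-vertex, and whether a given spanning tree is a first-in tree or a last-in tree.*

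*Proof.* For an end-vertex $z$, use the statements $v\rhd z$ for all $v\ne z$.

For a spanning tree, try each root, and write $p(v)$ for the parent of a non-root vertex $v$. The rooted tree is the first-in tree of $\sigma$ exactly when $\sigma\models p(v)\rhd w$ for all such $v$ and all $w\in N[v]\setminus\{p(v)\}$.

In a last-in tree, (P) shows that every earlier neighbour of $v$ is either $p(v)$ or an earlier neighbour of $p(v)$. By induction, every edge of $G$ joins a vertex to one of its ancestors. Reject the root if this fails. If it holds, the rooted tree is the last-in tree of $\sigma$ exactly when $\sigma\models p(v)\rhd v$ for all non-root $v$. In each case, Theorem 2 or Theorem 3 applies. ∎

### 6.2 Breadth-First Search

BFS repeatedly removes the first vertex of a queue and appends its undiscovered neighbours in any order. Fix a start vertex $s$, with layers $L_0,\dots,L_d$. An end-vertex must lie in the last layer, so fix $z\in L_d$.

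Call $x$ an *ancestor* of $y$ if $x$ lies on a shortest path from $s$ to $y$. Let $I$ be the set of ancestors of $z$, and put $I_k=I\cap L_k$. Say that $p\in I_k$ *covers* $u\in L_d\setminus\{z\}$ if $p$ is adjacent to an ancestor of $u$ in $L_{k+1}\setminus I$.

**Lemma 5.** *Some BFS from $s$ ends at $z$ if and only if there is a shortest path $s=p_0,\dots,p_d=z$ whose vertices together cover $L_d\setminus\{z\}$.*

*Proof.* In a BFS, two vertices of a layer with different parents in the first-in tree are ordered as their parents are. Two facts follow by induction on the layers. First, the tree path to a vertex passes through its earliest ancestor in each layer. Second, if the tree paths to two vertices of $L_d$ differ in some layer, then those vertices are ordered as the path vertices in that layer.

Suppose a BFS ends at $z$. Let $p_0,\dots,p_d$ be the tree path to $z$, and let $q_0,\dots,q_d$ be the tree path to some $u\in L_d\setminus\{z\}$. Take the largest $k$ with $p_k=q_k$. Then $q_{k+1}$ is earlier than $p_{k+1}$, which is the earliest vertex of $I_{k+1}$. So $q_{k+1}\notin I$, and $p_k$ covers $u$.

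Conversely, take a covering path. When processing $p_k$, append first its undiscovered neighbours outside $I$, then $p_{k+1}$, and then the rest. Inductively $p_k$ is the earliest vertex of $I_k$. So no vertex of $I_{k+1}$ has been discovered when its turn comes, and $p_{k+1}$ becomes the earliest of them. If $p_k$ covers $u$, some ancestor of $u$ in $L_{k+1}$ is earlier than $p_{k+1}$. By the two facts, $u$ is earlier than $z$. ∎

Chordality makes the covering condition local.

**Lemma 6.** *For each $u\in L_d\setminus\{z\}$, either all vertices of some $I_k$ cover $u$, or the vertices covering $u$ lie within three consecutive layers.*

*Proof.* We apply Lemmas 1 and 3 to an arbitrary LBFS order from $s$. By Lemma 3(2), adjacent vertices of a layer have nested sets $U(\cdot)$. By the same lemma and induction, each $I_k$ is a clique, and so is the set $J_k$ of ancestors of $u$ in $L_k$.

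Let $j$ be largest with $I_j\cap J_j\ne\emptyset$. A vertex covering $u$ is an ancestor of both $u$ and $z$, so lies in a layer of index at most $j$. Suppose one lies in a layer of index at most $j-3$. Every ancestor of a vertex of $I$ is in $I$, so a shortest path from $s$ to $u$ that leaves $I$ never returns to it. There are therefore adjacent vertices $y\in J_{j-2}\setminus I$ and $y'\in J_{j-1}\setminus I$.

The set $I_j\cup J_j$ is connected. Hence $I_{j-1}\cup J_{j-1}=U(I_j\cup J_j)$ is a clique: two non-adjacent members would be the ends of an induced path with interior in $L_j$, contradicting Lemma 1(1).

For each $x\in I_{j-1}$, the sets $U(x)$ and $U(y')$ are thus nested. Since $y\in U(y')\setminus U(x)$, we have $U(x)\subseteq U(y')$. It follows that $I_{j-2}\subseteq U(y')$, so every vertex of $I_{j-2}$ covers $u$. ∎

**Theorem 4.** *The BFS end-vertex problem is solvable in polynomial time on connected chordal graphs.*

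*Proof.* Try each $s$ for which $z$ lies in the last layer. Discard every $u$ that is covered by all vertices of some $I_k$, since every shortest path from $s$ to $z$ covers it. By Lemma 6, each remaining $u$ imposes a condition on at most three consecutive vertices of the path in Lemma 5. Dynamic programming over the layers, with the last two path vertices as its state, decides whether all these conditions can be met. ∎

## 7 Discussion

Once the initial clique of a lexicographic search is fixed, a precedence statement on a chordal graph depends either on the ordering of that clique or on later tie-breaking, but never on both. This makes the greedy method for lexicographic preference models applicable, and leaves only polynomially many choices of clique to examine. With Theorem 4 and the earlier results cited in Section 1, it completes the classification of the end-vertex problem on chordal graphs for the six searches listed there. Depth-first search is NP-complete, and the other five are polynomial.

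We have not tried to optimise the running time. End-vertex instances have a very special set of statements, so a much faster algorithm for them may exist. Our argument for BFS covers end-vertices only, and does not settle its partial search order problem on chordal graphs. Finally, LBFS end-vertices are hard to recognise in weakly chordal graphs [8], and it remains to locate the boundary of tractability between that class and chordal graphs.
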